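\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{sharp}}
\newtheorem*{introC}{Theorem \ref{clopen}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\kj}{\mathcal J}
\newcommand{\delbar}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Deformations of nilmanifolds in measure]{Tamed complex structures and deformations of nilmanifolds in measure}
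\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a deformation of a left-invariant complex structure on a nilmanifold is left-invariant, up to diffeomorphism, as soon as its Beltrami differential is bounded by a constant $\kappa<1$ and is small in measure. The constant $1$ is optimal: the statement fails for every $\kappa>1$. More generally, among uniformly tamed complex structures, being a complex nilmanifold is both open and closed under convergence in measure. The main tool is a local estimate for $\delbar$-closed $(0,1)$-forms that depends only on the taming constant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complex structure near a given one $J$ on a compact manifold $M$ is described by a Beltrami differential $\phi\colon T^{0,1}M\to T^{1,0}M$, whose graph is the new bundle of $(0,1)$-vectors. We call this structure $J_\phi$. Kuranishi's theory \cite{Kur} applies when $\phi$ is small together with its derivatives. On a Riemann surface much less is needed. By the theorem of Bers and Bojarski (see \cite[IV.5]{LV}), the structures $J_{\phi_k}$ converge to $J$ up to isomorphism if $|\phi_k|\le\kappa<1$ and $\phi_k\to0$ almost everywhere.

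We prove a theorem of this kind for complex nilmanifolds of any dimension. These are the quotients $M=\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a left-invariant complex structure. Extending \cite{MPPS,CFP}, Rollenske \cite[Theorem 2.6]{Rol} showed that the Kuranishi family of such a manifold consists of left-invariant structures, provided that invariant forms compute the Dolbeault groups $H^{1,q}$. Hasegawa, Sillari and Tomassini \cite{HST} recently proved that this assumption always holds.

Call a complex structure on $M$ \emph{standard} if it is the pullback of a left-invariant one by a diffeomorphism homotopic to the identity. Given a hermitian metric, let $\|\phi\|_\infty$ be the maximum of the pointwise operator norm of $\phi$. Our main result is the following.

\begin{introA}
Let $J$ be a left-invariant complex structure on a nilmanifold, with any hermitian metric, and let $\kappa<1$. There is $\delta>0$ such that every complex structure $J_\phi$ with $\|\phi\|_\infty\le\kappa$ and $\|\phi\|_{L^1}<\delta$ is standard.
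\end{introA}

No bound on the derivatives or the local oscillation of $\phi$ is assumed, and $J_\phi$ is not required to lie in a family with $J$. In higher dimension a Beltrami differential of norm greater than $1$ can still define a complex structure with the orientation of $J$. Nevertheless $1$ is the exact threshold.

\begin{introB}
There is a complex nilmanifold of dimension $5$, with a left-invariant hermitian metric, on which the above statement fails for every $\kappa>1$.
\end{introB}

The bound $\|\phi\|_\infty\le\kappa<1$ says that $J_\phi$ is uniformly tamed by the fundamental form of the metric. We deduce Theorem \ref{main} from a statement that involves no reference structure.

\begin{introC}
Among the complex structures on a nilmanifold that are uniformly tamed by a given $2$-form, the standard ones form an open and closed subset for convergence in measure.
\end{introC}

The $2$-form need not be closed or invariant. Applied to smooth families, Theorem \ref{clopen} also covers deformations in the large. These were treated for tori by Catanese \cite{Cat} and under assumptions on the Lie algebra by Rollenske \cite{Rol2}.

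The analysis is done in Section \ref{analysis}, on an arbitrary compact manifold. For $\kappa$ near $1$ we cannot treat the $\delbar$-operator of $J_\phi$ as a small perturbation. We use instead an indefinite hermitian form on forms of mixed degree. It is a variant of the Mukai pairing, and its use is modelled on the Hodge theory of Gualtieri \cite{Gua} and Cavalcanti \cite{Cav}. On K\"ahler manifolds, Beltrami differentials of norm less than one also appear in the extension theorems for holomorphic forms of \cite{LRY,LZ}. In Section \ref{nil} we put the Maurer--Cartan form of $G$ into a normal form and show that its $(0,1)$-part takes values in a subalgebra of half the dimension.

We do not decide the endpoint $\kappa=1$, and we leave the following open.

\begin{question}
If the hermitian metric is left-invariant, can the condition on $\|\phi\|_{L^1}$ be dropped from Theorem \ref{main}?
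\end{question}

For tori a positive answer follows from the Streets--Tian conjecture, a proof of which is announced in \cite{ST}.

\section{The Dolbeault complex of a tamed complex structure}\label{analysis}

This section provides estimates for $(0,1)$-forms that use no derivative of the complex structure. After the definitions we prove the basic local estimate in Section \ref{local}. In Section \ref{normal} we fix a gauge, and in Section \ref{compactness} we combine the two.

\subsection{Tamed complex structures}

Let $M$ be a compact connected Riemannian manifold of dimension $2n$ with a base point $x_0$. Complex structures are always smooth and integrable, and $\|\cdot\|$ is the $L^2$-norm.

\begin{defin}
For a smooth real $2$-form $\omega$ and $K\ge1$, let $\kj=\kj(\omega,K)$ be the set of complex structures $J$ on $M$ such that
\begin{equation}\label{tame}
|Jv|\le K|v|,\qquad \omega(v,Jv)\ge K^{-1}|v|^2\qquad\text{for all }v\in TM.
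\end{equation}
We call them \textbf{uniformly tamed} by $\omega$. We give $\kj$ the topology of convergence in measure, which on $\kj$ is the $L^p$-topology for every $1\le p<\infty$.
\end{defin}

We assume that $\kj$ is not empty, so that $\omega$ is non-degenerate. The $(0,1)$-part of a complex $1$-form is $\pi_J\alpha=\frac12(\alpha+i\alpha\circ J)$. For a sequence $J_k$ we write $\pi_k$ and $\delbar_k$. Constants $C$ do not depend on $k$.

\begin{rem}\label{basic}
\begin{enumerate}
\item Let $\omega$ be the fundamental form of a hermitian metric for $J$. If $v+iJ_\phi v=Z+\phi Z$ with $Z\in T^{0,1}M$, then $\omega(v,J_\phi v)$ is a fixed positive multiple of $|Z|^2-|\phi Z|^2$. Hence for $\kappa<1$ all $J_\phi$ with $\|\phi\|_\infty\le\kappa$ lie in one set $\kj(\omega,K)$.
\item Let uniformly bounded bundle maps $A_k$ converge to $A$ in measure. If $f_k\to f$ strongly (weakly) in $L^2$, then $A_kf_k\to Af$ strongly (weakly), by dominated convergence. We use this without comment.
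\item For the real covector $\xi=\iota_v\omega$, contracting $(\xi\circ J)\wedge\omega^n=0$ with $v$ gives
\begin{equation}\label{positive}
n\,(\xi\circ J)\wedge\xi\wedge\omega^{n-1}=\omega(v,Jv)\,\omega^n.
\end{equation}
\end{enumerate}
\end{rem}

\subsection{An estimate for closed $(0,1)$-forms}\label{local}

In this subsection $\omega$ is a constant symplectic form on $\IR^{2n}$, and $\Lambda$ is the complexified exterior algebra of $(\IR^{2n})^*$. For a linear complex structure $J$ put
\[W_0=\Lambda^{\bullet,0},\qquad W=\Lambda^{\bullet,0}\oplus\Lambda^{\bullet,1}.\]

\begin{lem}\label{form}
There is a hermitian form $Q$ on $\Lambda$, depending only on $\omega$, with the following properties.
\begin{enumerate}
\item $Q(\xi\wedge x,y)=Q(x,\xi\wedge y)$ for every real $1$-form $\xi$.
\item If $J$ satisfies \eqref{tame}, then $Q$ is positive definite on $W_0$ and negative definite on the $Q$-orthogonal complement $W_1$ of $W_0$ in $W$.
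\end{enumerate}
\end{lem}

\begin{proof}
Define a hermitian form on $1$-forms by $h(\xi,\eta)\,\omega^n=in\,\xi\wedge\bar\eta\wedge\omega^{n-1}$. Extend it to $\Lambda$ by determinants, with different degrees orthogonal. By \eqref{positive}, $h$ is positive on $P=\Lambda^{1,0}$ and negative on $\bar P$. So it has signature $(n,n)$ on $1$-forms, and it is negative on the $h$-orthogonal complement $P^\perp$. Therefore $W=W_0\oplus(W_0\wedge P^\perp)$ is an $h$-orthogonal sum of a positive and a negative subspace.

Let $\epsilon^a$ be multiplication by $dx^a$ and $\iota_a$ contraction with $\partial/\partial x^a$. The matrix $h^{ab}=h(dx^a,dx^b)$ is skew-symmetric, and the $h$-adjoint of $\epsilon^a$ is $(\epsilon^a)^*=\sum_bh^{ba}\iota_b$. The operator $L=\frac12\sum h^{ba}\iota_b\iota_a$ commutes with contractions and satisfies $[L,\epsilon^a]=(\epsilon^a)^*$. Thus
\[e^L\epsilon^ae^{-L}=\epsilon^a+(\epsilon^a)^*\]
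is $h$-self-adjoint, and $Q(x,y)=h(e^Lx,e^Ly)$ satisfies (1). Contractions preserve $W_0$ and $W$. Hence $e^L$ is an automorphism of both spaces, which gives (2).
\end{proof}

The linear structures satisfying \eqref{tame} form a compact set. So the definiteness in (2) is uniform, and the $Q$-orthogonal projection $\pr\colon\Lambda\to W_0$ is uniformly bounded.

\begin{prop}\label{key}
Let $B'\Subset B\subset\IR^{2n}$ be balls and let $J$ be a complex structure on $B$ satisfying \eqref{tame}. For every smooth $\delbar$-closed $(0,1)$-form $\alpha\in L^2(B)$ there is a smooth $1$-form $\tilde\alpha$ with
\[\pi_J\tilde\alpha=\alpha,\qquad \|\tilde\alpha\|_{L^2(B)}+\|d\tilde\alpha\|_{L^2(B')}\le C\|\alpha\|_{L^2(B)}.\]
The constant depends only on $\omega$, $K$, $B$ and $B'$.
\end{prop}

\begin{proof}
Now $W_0$, $W_1$ and $W$ are smooth bundles, while $Q$ has constant coefficients. By Lemma \ref{form} (1), if $x$ has compact support then
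\begin{equation}\label{stokes}
\int Q(dx,y)=-\int Q(x,dy),\qquad\text{and so}\qquad\int Q(dx,dy)=0.
\end{equation}
Let $\psi\in C_c^\infty(B,W_0)$. Since $J$ is integrable, $d\psi$ is a section of $W=W_0\oplus W_1$. From $\int Q(d\psi,d\psi)=0$ we obtain
\[\|d\psi\|\le C\|\pr d\psi\|.\]
Hence $\pr d\psi\mapsto-\int Q(d\psi,\alpha)$ is a well-defined functional of norm at most $C\|\alpha\|$ on a subspace of the Hilbert space $(L^2(B,W_0),\int Q)$. It is represented by some $\sigma\in L^2(B,W_0)$ with $\|\sigma\|\le C\|\alpha\|$. The form $x=\alpha+\sigma$ satisfies $\int Q(d\psi,x)=0$ for all $\psi$. That is, $\pr dx=0$ as a distribution.

The operator $\pr\circ\, d$ on $W_0$ is elliptic. Indeed, let $\xi\neq0$ be real and let $\psi\in W_0$ satisfy $\pr(\xi\wedge\psi)=0$. Then $\xi\wedge\psi$ lies in $W_1$ and is $Q$-isotropic, so it vanishes. This gives $\xi^{0,1}\wedge\psi=0$ and $\psi=0$. Consequently $\sigma$ is smooth.

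As $\delbar\alpha=0$, the form $dx$ is a section of $W$, and therefore of $W_1$. For a cut-off function $\chi$ equal to $1$ on $B'$, \eqref{stokes} gives
\[0=\int Q(d(\chi^2x),dx)=\int\chi^2Q(dx,dx)+2\int\chi\,Q(d\chi\wedge x,dx).\]
Since $Q$ is definite on $W_1$, we get $\|\chi\,dx\|\le C\|x\|\le C\|\alpha\|$. Take for $\tilde\alpha$ the component of $x$ of degree one.
\end{proof}

The proposition applies on $M$ as well. On a small coordinate ball, all $J\in\kj$ are uniformly tamed by the constant form that agrees with $\omega$ at the centre.

\subsection{Normalised forms}\label{normal}

We choose a gauge that leads to a \emph{real} scalar equation, so that the De Giorgi--Nash theorem is available. For a hermitian $\omega$ the operator is the one used by Jost and Yau \cite{JY}.

\begin{defin}
A complex $1$-form $\alpha$ on $M$, possibly with distribution coefficients, is \textbf{normalised} if $d\alpha\wedge\omega^{n-1}=c\,\omega^n$ for a constant $c$. For vector-valued forms this is required of each component.
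\end{defin}

This linear condition does not involve $J$. It is preserved by weak limits, and the constants then converge. If $\pi_Jdu-f$ is normalised with constant $c$, then for all test functions $\eta$
\begin{equation}\label{weak}
\int(du\circ J)\wedge d(\eta\,\omega^{n-1})=-2i\int f\wedge d(\eta\,\omega^{n-1})-2ic\int\eta\,\omega^n.
\end{equation}
In coordinates this reads
\begin{equation}\label{div}
\operatorname{div}(A\nabla u)=\operatorname{div}f'+f'',\quad |f'|\le C|f|,\quad |f''|\le C(|du|+|f|+|c|).
\end{equation}
The matrix $A$ is real, so $\re u$ and $\im u$ can be treated separately. By \eqref{positive}, $A$ is bounded and elliptic uniformly in $J\in\kj$. Testing with a cut-off of $u$ gives, for coordinate balls $B'\Subset B$ and $u\in W^{1,2}(B)$,
\begin{equation}\label{cacc}
\|du\|_{L^2(B')}\le C\bigl(\|u\|_{L^2(B)}+\|f\|_{L^2(B)}+|c|\bigr).
\end{equation}

By the De Giorgi--Nash theorem \cite[Lemma 4.12]{HL} there is $\gamma\in(0,\frac12)$, independent of $J\in\kj$, such that solutions of $\operatorname{div}(A\nabla u_0)=0$ satisfy
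\begin{equation}\label{dgn}
\int_{B_s}|\nabla u_0|^2\le C(s/r)^{2n-2+4\gamma}\int_{B_r}|\nabla u_0|^2
\end{equation}
on concentric balls of radii $s\le r$. We use the Morrey norm
\[\|f\|_*^2=\sup_{x\in M,\ r>0}r^{-(2n-2+2\gamma)}\int_{B_r(x)}|f|^2.\]
By H\"older's inequality it is dominated by the $L^p$-norm for large finite $p$. Morrey's lemma \cite[Theorem 7.19]{GT} gives $\sup|u-u(x_0)|\le C\|du\|_*$.

\begin{lem}\label{gauge}
Let $J\in\kj$.
\begin{enumerate}
\item If $u$ is a distribution and $\pi_Jdu$ is normalised, then $u$ is constant. For every smooth $1$-form $\alpha$ there is a unique smooth function $u=S_J\alpha$ with $u(x_0)=0$ such that $\pi_J(\alpha-du)$ is normalised.
\item If $J_k\to J$ in $\kj$ and $\alpha_k,\alpha$ are smooth with $\|\alpha_k-\alpha\|_*\to0$, then $\|dS_{J_k}\alpha_k-dS_J\alpha\|_*\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $u\mapsto d(du\circ J)\wedge\omega^{n-1}/\omega^n$ is real and elliptic, with smooth coefficients and no term of order zero. By the maximum principle it maps only constants to constants, and it annihilates them. Its index is zero, so its image is complementary to the constants. This proves (1).

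For (2) we claim that, for large $k$ and smooth $u$ and $f$,
\begin{equation}\label{morrey}
\pi_kdu-f\text{ normalised}\quad\Longrightarrow\quad\|du\|_*\le C\|f\|_*.
\end{equation}
We may assume $\int u\,\omega^n=0$. Testing \eqref{weak} with $1$, $\re u$ and $\im u$ gives
\[|c|\le C(\|du\|+\|f\|),\qquad\|du\|\le C(\|u\|+\|f\|).\]
In fact $\|du\|\le C\|f\|$ for large $k$. Otherwise, along a subsequence, there are solutions with $\|du_k\|=1$ and $\|f_k\|\to0$. By Rellich's theorem they accumulate at a function $u\ne0$ of mean zero with $\pi_Jdu$ normalised, contradicting (1).

On a small ball $B_r$, let $u_0$ solve $\operatorname{div}(A\nabla u_0)=0$ with the boundary values of $u$. By \eqref{div} and Poincar\'e's inequality,
\[\int_{B_r}|\nabla(u-u_0)|^2\le C\int_{B_r}\bigl(|f'|^2+r^2|f''|^2\bigr).\]
Together with \eqref{dgn} this shows that $E(r)=\int_{B_r}|du|^2$ satisfies
\[E(s)\le C\bigl((s/r)^{2n-2+4\gamma}+r^2\bigr)E(r)+Cr^{2n-2+2\gamma}\|f\|_*^2 .\]
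The usual iteration \cite[Lemma 3.4]{HL} yields $E(r)\le Cr^{2n-2+2\gamma}(\|du\|^2+\|f\|_*^2)$, and \eqref{morrey} follows.

Now apply \eqref{morrey} to $u=S_{J_k}\alpha_k-S_J\alpha$ and $f=\pi_k(\alpha_k-dS_J\alpha)-\pi_J(\alpha-dS_J\alpha)$. Here $\|f\|_*\to0$, because $J_k\to J$ in every $L^p$.
\end{proof}

\subsection{Compactness}\label{compactness}

Proposition \ref{key} makes closed forms compact modulo exact ones, and the normalisation controls the exact part.

\begin{prop}\label{compact}
Let $J_k\to J$ in $\kj$. Let $\beta_k$ be smooth normalised $\IC^d$-valued forms of type $(0,1)$ for $J_k$, converging weakly in $L^2$ to $\beta$. Suppose that near every point there are
\begin{itemize}
\item smooth matrix functions $m_k$ converging uniformly to a smooth invertible matrix function $m$,
\item smooth forms $r_k$ of type $(0,1)$ for $J_k$ converging in $L^2$ to a form $r$,
\end{itemize}
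such that $\delbar_k(m_k\beta_k+r_k)=0$. Then $\beta_k\to\beta$ strongly in $L^2$, and $\delbar(m\beta+r)=0$.
\end{prop}

\begin{proof}
We work on a small ball, which we shrink as needed, and we may pass to subsequences. By Proposition \ref{key}, $m_k\beta_k+r_k=\pi_k\tilde\alpha_k$ with $\tilde\alpha_k$ and $d\tilde\alpha_k$ bounded in $L^2$. Let $\tilde\alpha$ be a weak limit. Then $\pi_J\tilde\alpha=m\beta+r$. The $(0,2)$-part of $d\tilde\alpha_k$ for $J_k$ is zero, and hence so is that of $d\tilde\alpha$ for $J$. This proves the second assertion.

Multiply $\tilde\alpha_k$ by a cut-off function and apply the Hodge decomposition on a flat torus containing the ball. On a smaller ball we get $\tilde\alpha_k=du_k+b_k$ with $u_k$ and $b_k$ bounded in $W^{1,2}$. Putting $v_k=m^{-1}u_k$, we have $\beta_k=\pi_kdv_k+s_k$, where
\[s_k=(m_k^{-1}-m^{-1})\pi_kdu_k-\pi_k\bigl(d(m^{-1})\bigr)u_k+m_k^{-1}(\pi_kb_k-r_k).\]
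By Rellich's theorem we may assume that $s_k\to s$ and $v_k\to v$ in $L^2$, and that $dv_k\to dv$ weakly. Then $\beta=\pi_Jdv+s$, and
\[\beta_k-\beta=\pi_kd(v_k-v)+(\pi_k-\pi_J)dv+(s_k-s).\]
The left side is normalised, with constant tending to zero. The last two terms tend to zero in $L^2$. By \eqref{cacc}, so does $d(v_k-v)$ on a smaller ball.
\end{proof}

\section{Nilmanifolds and their deformations in measure}\label{nil}

We now prove the theorems of the introduction. We first attach to each tamed complex structure a Lie algebra valued $(0,1)$-form that detects whether the structure is standard.

\subsection{Complex nilmanifolds}

From now on $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group of dimension $2n$ with Lie algebra $\g$ and $\Gamma$ is a lattice. Let $G_\IC\supset G$ be the simply connected group with Lie algebra $\g_\IC$, and let $\theta$ be its holomorphic left-invariant Maurer--Cartan form. Its restriction to $G$ descends to $M$, where we also call it $\theta$.

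Left-invariant complex structures correspond to $n$-dimensional complex subalgebras $\h=\g^{0,1}\subset\g_\IC$ with $\h\cap\bar\h=0$. We need the following results.

\begin{theo}\label{cited}
\begin{enumerate}
\item \textup{(Nomizu \cite{Nom})} The inclusion of $\Lambda^\bullet\g_\IC^*$ in the complex de Rham complex of $M$ is a quasi-isomorphism.
\item \textup{(\cite[Theorem 1.1]{HST})} For a left-invariant complex structure with $\h=\g^{0,1}$, the inclusion of $\Lambda^\bullet\h^*$ in $(A^{0,\bullet}(M),\delbar)$ is a quasi-isomorphism.
\item \textup{(\cite[Theorem 1.2 and Section 3]{HRSTW})} For such a structure the natural map $G\to G_\IC/\exp\h$ is biholomorphic.
\end{enumerate}
\end{theo}

\begin{rem}\label{volume}
Let $\h\subset\g_\IC$ be any subalgebra of dimension $n$, and let $\sigma$ span $\Lambda^n(\g_\IC/\h)^*$. As $\h$ acts nilpotently on $\g_\IC/\h$, we have $\iota_Yd\sigma=\mathcal L_Y\sigma=0$ for $Y\in\h$. Hence $d\sigma\in\Lambda^{n+1}(\g_\IC/\h)^*=0$. This gives the well-known fact that standard structures have trivial canonical bundle.
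\end{rem}

\begin{lem}\label{iso}
A holomorphic homotopy equivalence $f\colon X\to X'$ between compact connected complex manifolds of dimension $n$ is biholomorphic.
\end{lem}

\begin{proof}
The map has degree one. By Remmert's theorems, the points with a fibre of positive dimension form an analytic set $Z\subset X'$ of codimension at least two. Over $X'\setminus Z$ the map is finite of degree one, hence biholomorphic. Put $A=f^{-1}(Z)$ and use real coefficients. Since $H^1(X')\cong H^1(X'\setminus Z)$, the restriction $H^1(X)\to H^1(X\setminus A)$ is onto. Therefore
\[H_{2n-2}(A)\cong H^2(X,X\setminus A)\to H^2(X)\cong H_{2n-2}(X)\cong H_{2n-2}(X')\]
is injective. It factors through $H_{2n-2}(Z)=0$, so $A$ contains no divisor. The Jacobian of $f$ can vanish only on $A$, hence it vanishes nowhere. Thus $f$ is a covering of degree one.
\end{proof}

\subsection{A criterion for left-invariance}

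Let $\mathfrak l\subset\g_\IC$ be a complex subalgebra. A smooth map $u\colon M\to\exp\mathfrak l$ acts on $\mathfrak l$-valued $1$-forms by $\alpha^u=\Ad(u^{-1})\alpha+u^{-1}du$.

\begin{lem}\label{nonabelian}
Let $J\in\kj$ and let $\alpha$ be a smooth $\mathfrak l$-valued $1$-form. There is a unique smooth $u\colon M\to\exp\mathfrak l$ with $u(x_0)=1$ such that $\pi_J\alpha^u$ is normalised. If $J_k\to J$ in $\kj$, the corresponding maps $u_k$ converge to $u$ uniformly and in $W^{1,2}$.
\end{lem}

\begin{proof}
For $u=\exp v$ we have $\alpha^u=\alpha+dv+R(v)$, with the finite sum
\[R(v)=\sum_{j\ge1}(-\ad v)^j\Bigl(\frac{\alpha}{j!}+\frac{dv}{(j+1)!}\Bigr).\]
So the equation to be solved is $v=-S_J(\alpha+R(v))$. Let $\mathfrak l^j$ be the descending central series. The class of $R(v)$ modulo $\mathfrak l^{j+1}$ depends only on $v$ modulo $\mathfrak l^j$. Hence there is exactly one solution, found by induction on $j$. The same induction, with Lemma \ref{gauge} (2) and Morrey's lemma, shows that $\|dv_k-dv\|_*\to0$ and that $v_k\to v$ uniformly.
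\end{proof}

Apply the lemma to $\mathfrak l=\g_\IC$ and $\alpha=\theta$, and put
\[a_J=\pi_J\theta^u,\qquad F_J\colon G\to G_\IC,\quad F_J(x)=x\,u(x).\]
The map $F_J$ is $\Gamma$-equivariant and $F_J^*\theta=\theta^u$. If $J_k\to J$ in $\kj$, then $a_{J_k}\to a_J$ in $L^2$.

\begin{prop}\label{criterion}
A structure $J\in\kj$ is standard if and only if $a_J$ takes values in an $n$-dimensional subalgebra $\h\subset\g_\IC$ with $\h\cap\bar\h=0$. If $J$ is left-invariant, one can take $\h=\g^{0,1}$, and $u$ has values in $\exp\h$.
\end{prop}

\begin{proof}
Let $J=f^*I$ with $I$ left-invariant and $f$ homotopic to the identity. Then $f$ has an equivariant lift $x\mapsto x\,u_0(x)$ with $u_0\colon M\to G$, and $\pi_J\theta^{u_0}$ has values in the subalgebra $\h$ defining $I$. Composing with a right translation only conjugates $\h$ by an element of $G$, so we may assume $u_0(x_0)=1$. Lemma \ref{nonabelian} for $\mathfrak l=\h$ and $\alpha=\pi_J\theta^{u_0}$ gives $u_1\colon M\to\exp\h$ such that $\pi_J\theta^{u_0u_1}=\pi_J\alpha^{u_1}$ is normalised. By uniqueness $u=u_0u_1$, so $a_J$ has values in $\h$. For left-invariant $J$ take $u_0=1$.

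Conversely, let $a_J$ have values in such an $\h$, and let $I$ be the structure defined by $\h$. Then $F_J$ induces a $\Gamma$-equivariant $J$-holomorphic map $G\to G_\IC/\exp\h$. By Theorem \ref{cited} (3) the target is $(G,I)$. So we obtain a holomorphic map $(M,J)\to(M,I)$ with an equivariant lift. It is homotopic to the identity because $G$ is contractible, and it is biholomorphic by Lemma \ref{iso}.
\end{proof}

Let $J\in\kj$ be left-invariant, $\h=\g^{0,1}$ and $a=a_J$. The Maurer--Cartan equation gives $\delbar a+\frac12[a,a]=0$. So $a$ defines a map of differential graded algebras $a^*\colon\Lambda^\bullet\h^*\to A^{0,\bullet}(M)$.

\begin{lem}\label{linear}
The map $a^*$ is injective. If a normalised $(0,1)$-form $\beta\in L^2$ satisfies $\delbar\beta\in a^*(\Lambda^2\h^*)$, then $\beta\in a^*(\h^*)$.
\end{lem}

\begin{proof}
Write $u=\exp v$. The forms $a_t=\pi_J\theta^{\exp tv}$ have values in $\h$ and satisfy $\dot a_t=\delbar v+[a_t,v]$. So for closed $\nu\in\Lambda^\bullet\h^*$ the derivative of $a_t^*\nu$ is $\delbar(a_t^*\iota_v\nu)$. As $a_0^*$ is the inclusion, $a^*$ is a quasi-isomorphism by Theorem \ref{cited} (2). In particular it is non-zero on $\Lambda^n\h^*=H^n(\h)$. This line lies in every non-zero ideal of $\Lambda^\bullet\h^*$, so $a^*$ is injective.

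Let $\delbar\beta=a^*\nu$. Then $\nu$ is closed by injectivity. It is exact, since currents also compute Dolbeault cohomology. After subtracting an element of $a^*(\h^*)$ we may therefore assume that $\beta$ is $\delbar$-closed. After subtracting another, we may assume that it is $\delbar$-exact. It is still normalised, so it vanishes by Lemma \ref{gauge} (1).
\end{proof}

\subsection{Deformations in measure}

\begin{prop}\label{open}
Let $J_k\to J$ in $\kj$. If $J$ is standard, then so is $J_k$ for all large $k$.
\end{prop}

\begin{proof}
Transporting all data by a diffeomorphism, we may assume that $J$ is left-invariant. Put $\h=\g^{0,1}$ and $\m=\g^{1,0}$. Write $a,F$ and $a_k,F_k$ for the objects attached to $J$ and $J_k$.

\emph{Step 1: the candidate subalgebra.} Let $\h_k\subset\g_\IC$ be the annihilator of
\[\{\xi\in\g_\IC^*\mid \xi(a_k)\text{ is $L^2$-orthogonal to }a^*(\h^*)\}.\]
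Since $a_k\to a$ and $a^*$ is injective, $\h_k$ has dimension $n$ for large $k$ and converges to $\h$. Let $p_k$ and $p$ be the projections onto $\m$ along $\h_k$ and $\h$, and let $l_k=1-p_k\colon\h\to\h_k$. Define $N_k\in\Lambda^2\h^*\otimes\m$ and $\tau_k\ge0$ by
\[N_k(Y,Z)=p_k[l_kY,l_kZ],\qquad\tau_k=\|p_ka_k\|+|N_k|.\]
Then $\tau_k\to0$. If $\tau_k=0$ and $k$ is large, then $\h_k$ is a subalgebra with $\h_k\cap\bar\h_k=0$ that contains the values of $a_k$. In this case $J_k$ is standard by Proposition \ref{criterion}.

So assume that $\tau_k>0$ along a subsequence. We may suppose that $N_k/\tau_k\to N$ and that $\beta_k=p_ka_k/\tau_k$ converges weakly to a form $\beta$, which has type $(0,1)$ for $J$. The components of $\beta_k$ and $\beta$ are normalised and orthogonal to $a^*(\h^*)$.

\emph{Step 2: approximate first integrals.} The maps $(w,Y)\mapsto\exp(w)\exp(l_kY)$ on $\m\oplus\h$ define a convergent sequence of holomorphic coordinate systems $(w_k,Y_k)$ on a fixed neighbourhood $U$ of $1\in G_\IC$. In these coordinates
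\[p_k\theta=A_k\,dw+\sum_{j\ge0}\frac1{(j+1)!}\,p_k(-\ad l_kY)^j\,l_k\,dY.\]
The $A_k$ are holomorphic with values in $\operatorname{End}\m$, equal the identity at the origin, and converge. If $V\in\g_\IC$ has component $V'$ in $\h$, then $V=l_kV'+p_kV$, so
\[p_k[l_kY,V]=N_k(Y,V')+p_k[l_kY,p_kV].\]
Starting from $p_kl_k=0$, induction on $j$ shows that $\tau_k^{-1}p_k(\ad l_kY)^jl_k$ converges. After shrinking $U$ we therefore have
\begin{equation}\label{integral}
dw_k=m_k\,p_k\theta+\tau_k\rho_k\qquad\text{on }U.
\end{equation}
Here the holomorphic matrices $m_k=A_k^{-1}$ converge uniformly to an invertible $m$, and the holomorphic $\m$-valued $1$-forms $\rho_k$ converge uniformly to a form $\rho$.

Differentiate \eqref{integral} and evaluate on left-invariant fields $V_1,V_2\in\g_\IC$:
\[(V_1m_k)\,p_kV_2-(V_2m_k)\,p_kV_1-m_k\,p_k[V_1,V_2]+\tau_k\,d\rho_k(V_1,V_2)=0.\]
Let $Y,Z\in\h$ and $X\in\m$. Insert first $(l_kY,X)$. Then insert $(l_kY,l_kZ)$ and divide by $\tau_k$. In the limit we obtain
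\begin{equation}\label{limit}
(Ym)X=m\,p[Y,X],\qquad d\rho(Y,Z)=m\,N(Y,Z).
\end{equation}

\emph{Step 3: the limit equation.} Fix $x\in G$ and multiply $F$ and all $F_k$ on the left by $F(x)^{-1}$. Since $F_k\to F$ locally uniformly, they map a fixed neighbourhood of $x$ into $U$ for large $k$. Pull back \eqref{integral} and take $(0,1)$-parts:
\[\tau_k^{-1}\delbar_k(w_k\circ F_k)=(m_k\circ F_k)\beta_k+\pi_kF_k^*\rho_k.\]
The left side is $\delbar_k$-closed. By Lemma \ref{nonabelian}, $m_k\circ F_k$ converges uniformly and $\pi_kF_k^*\rho_k$ converges in $L^2$. Thus Proposition \ref{compact} applies. It shows that $\beta_k\to\beta$ strongly, so that
\begin{equation}\label{one}
\|\beta\|+|N|=1.
\end{equation}
It also gives $\delbar\bigl((m\circ F)\beta+\pi_JF^*\rho\bigr)=0$. Since $\pi_JF^*\theta=a$ has values in $\h$, \eqref{limit} turns this into
\[\delbar\beta+p[a,\beta]+a^*N=0.\]

By Engel's theorem, $\m$ has a basis in which the representation $Y\mapsto p\circ\ad Y$ of $\h$ is strictly triangular. If the components $\beta^1,\dots,\beta^{j-1}$ vanish, then $\delbar\beta^j=-a^*N^j$. By Lemma \ref{linear}, $\beta^j$ lies in $a^*(\h^*)$. It is also orthogonal to this space, so $\beta^j=0$, and then $N^j=0$. Hence $\beta=0$ and $N=0$, contradicting \eqref{one}.
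\end{proof}

\begin{prop}\label{closed}
Let $J_k\to J$ in $\kj$. If all $J_k$ are standard, then so is $J$.
\end{prop}

\begin{proof}
Let $\h_k$ be the subalgebras given by Proposition \ref{criterion}. A subsequence converges to an $n$-dimensional subalgebra $\h$, in which $a_J$ takes its values. We have to show that $\h\cap\bar\h=0$.

Choose $J_k$-holomorphic volume forms $\Omega_k$ with $\|\Omega_k\|=1$. As the $J_k$ are uniformly bounded, $|\int\Omega_k\wedge\bar\Omega_k|$ is bounded away from zero. Let $\Omega$ be a weak limit. It is closed and of type $(n,0)$ for $J$, hence holomorphic. Weak convergence of closed forms implies convergence of their cohomology classes, so $\int\Omega\wedge\bar\Omega\ne0$.

The map $F=F_J$ is equivariantly homotopic to the inclusion $G\subset G_\IC$. So every closed $\nu\in\Lambda^\bullet\g_\IC^*$ is cohomologous on $M$ to $F^*\nu$. By Theorem \ref{cited} (1) we can choose such a $\nu$ in the class of $\bar\Omega$, and then $\int\Omega\wedge F^*\nu\ne0$. Now $F^*$ maps $(\g_\IC/\h)^*$ to forms of type $(1,0)$. Hence $\nu$ is not in the ideal generated by $(\g_\IC/\h)^*$. With $\sigma$ as in Remark \ref{volume}, this means $\sigma\wedge\nu\ne0$, so the class of $\sigma$ is non-zero. Thus $F^*\sigma$ is a non-zero $(n,0)$-form, and
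\[\int_M\sigma\wedge\bar\sigma=\int_MF^*\sigma\wedge\overline{F^*\sigma}\ne0.\]
Therefore $\h\cap\bar\h=0$, and Proposition \ref{criterion} applies.
\end{proof}

Since $\kj$ is metrisable, the two propositions prove the following.

\begin{theo}\label{clopen}
For every nilmanifold, every $2$-form $\omega$ and every $K$, the standard complex structures form an open and closed subset of $\kj(\omega,K)$.
\end{theo}

\begin{theo}\label{main}
Let $J$ be a left-invariant complex structure on a nilmanifold, with any hermitian metric, and let $\kappa<1$. There is $\delta>0$ such that every complex structure $J_\phi$ with $\|\phi\|_\infty\le\kappa$ and $\|\phi\|_{L^1}<\delta$ is standard.
\end{theo}

\begin{proof}
By Remark \ref{basic} (1) these structures lie in one set $\kj(\omega,K)$. If $\phi_k\to0$ in $L^1$, then $J_{\phi_k}\to J$ in this set, and Proposition \ref{open} applies.
\end{proof}

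Since $\h_k\to\h$ in the proof of Proposition \ref{open}, the left-invariant structure isomorphic to $J_\phi$ can be chosen to tend to $J$ as $\delta\to0$.

\subsection{The bound is optimal}

We start from non-standard structures of the type found by Blanchard and Sommese \cite{Bla,Som}, see also \cite{Cat}. We then reduce their Beltrami differentials by diffeomorphisms.

Let $T=\IC^3/(2\pi\IZ[i])^3$, with the flat metric and coordinates $z_j=x_j+iy_j$. For $q=(q_0,q_1)\in S^3\subset\IC^2$ the vectors
\[Z_1=q_0\partial_{\bar z_1}+q_1\partial_{z_2},\qquad Z_2=q_0\partial_{\bar z_2}-q_1\partial_{z_1},\qquad Z_3=\partial_{\bar z_3}\]
span an isotropic subspace for the complexified metric. So they span the $(0,1)$-vectors of a linear complex structure $I_q$, which depends holomorphically on $[q]\in\IP^1$. For $o=(1,0)$ it is the usual one.

\begin{lem}\label{family}
Let $\kappa>1$. There is a smooth family $(\Phi_q)_{q\in S^3}$ of diffeomorphisms of $\IC^3$, with $\Phi_q-\mathrm{id}$ periodic and $\Phi_q=\mathrm{id}$ for $q$ near $o$, such that each $(\Phi_q)_*I_q$ has a Beltrami differential of norm less than $\kappa$ with respect to $I_o$.
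\end{lem}

\begin{proof}
The last condition means that
\begin{equation}\label{ratio}
|Z\Phi_q|<\kappa\,|Z\bar\Phi_q|\qquad\text{for all }0\ne Z\in\langle Z_1,Z_2,Z_3\rangle.
\end{equation}

\emph{Step 1.} We construct a family $\Psi_q$ with the other required properties and with $D=\det(Z_i\re\Psi^j_q)$ nowhere zero. For $\vartheta\in S^1$ put
\[\ell=\cos\vartheta\,dx_1+\sin\vartheta\,dx_2,\qquad\zeta=\ell(Z_1)Z_2-\ell(Z_2)Z_1.\]
As $\ell$ is real, $\zeta$ is a nowhere vanishing complex vector field on the manifold $S^3\times S^1\times T^4$ with coordinates $(q,\vartheta,z_1,z_2)$. For complex functions $g$ on this manifold consider the open differential relation
\begin{equation}\label{relation}
q_0^2+q_1^2-4i\,dg(\zeta)\ne0.
\end{equation}
If $dg$ varies in an affine line $\lambda+\IC\xi$ with $\xi$ a real covector, then \eqref{relation} defines the empty set, the whole line, or the complement of a point. So the relation is ample.

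By Gromov's convex integration theorem (\cite[2.4.3]{Gro}, \cite[Theorem 18.4.1]{EM}), an open ample relation with a formal solution that is holonomic near a compact submanifold has a true solution agreeing with it near that submanifold. A formal solution of \eqref{relation} exists that equals the jet of $g=0$ near $\{q=o\}$: prescribe for the left side a nowhere vanishing function that equals $q_0^2+q_1^2$ near $o$. Thus there is a smooth solution $g$ that vanishes for $q$ in a neighbourhood $U$ of $o$.

Let $\chi\colon S^3\to[0,1]$ be smooth, zero near $o$ and one outside $U$. For a large integer $s$ put
\begin{gather*}
\Psi^3=z_3+s^{-1}g(q,y_3,sz_1,sz_2),\\
\Psi^1=z_1+\chi(q)\cos\im\Psi^3,\qquad\Psi^2=z_2+\chi(q)\sin\im\Psi^3.
\end{gather*}
For fixed $z_1,z_2$ the map $z_3\mapsto\Psi^3$ is $C^1$-close to the identity. It is followed by a shear, so $\Psi_q$ is a diffeomorphism. With $\vartheta=\im\Psi^3$ we have
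\[\bigwedge_jd\re\Psi^j=dx_1\wedge dx_2\wedge d\re\Psi^3+\frac{\chi}{2i}\,\ell\wedge d\Psi^3\wedge d\bar\Psi^3.\]
Evaluating on $Z_1,Z_2,Z_3$ gives $8D=q_0^2+q_1^2-4i\chi\,dg(\zeta)+O(1/s)$, where $dg(\zeta)$ is taken at $(q,y_3,sz_1,sz_2)$. Since $\chi\,dg=dg$, this is nowhere zero for large $s$.

\emph{Step 2.} For $t\ge0$ let $c_t\colon\IR\to\IC$ parametrise the graph of $t\sin$ with constant speed $\lambda_t$, with $c_t(0)=0$ and $c_t(x+2\pi)=c_t(x)+2\pi$. Then $c_0(x)=x$ and $\lambda_t\to\infty$. Let $\Sigma_t$ be the diffeomorphism of $\IC^3$ with components $c_t(x_j)+iy_j$. For $\Phi=\Sigma_t\circ\Psi_q$, both $|Z\Phi|$ and $|Z\bar\Phi|$ equal
\[\lambda_t|Z\re\Psi_q|+O(|Z|).\]
By Step 1, \eqref{ratio} holds for some large $t=t_0$ and all $q$.

Each $\Sigma_t$ is a product of orientation preserving diffeomorphisms of $\IC$. So for $q=o$, \eqref{ratio} holds for all $t$. By compactness it holds for all $t\le t_0$ and all $q$ in a neighbourhood $U'$ of $o$. Take $\Phi_q=\Sigma_{t(q)}\circ\Psi_q$, where $t(q)\in[0,t_0]$ is smooth, zero near $o$ and equal to $t_0$ outside $U'$.
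\end{proof}

Let $X$ be a primary Kodaira surface whose underlying nilmanifold is the product of $S^1$ and the Heisenberg manifold of Euler number one. Its projection $\varpi\colon X\to E$ onto an elliptic curve is holomorphic and induces zero on $H^2(E,\IZ)$. Give $X\times T$ the product complex structure $J$ and a left-invariant hermitian product metric.

\begin{theo}\label{sharp}
For every $\kappa>1$ there are complex structures $J_{\phi_k}$ on $X\times T$ with $\|\phi_k\|_\infty<\kappa$ and $\|\phi_k\|_{L^1}\to0$, none of which is biholomorphic to a complex nilmanifold.
\end{theo}

\begin{proof}
Let $\wp$ be the Weierstrass function of $E$ and put $f_k=[1:\wp/k]\circ\varpi\colon X\to\IP^1$. Let $J'_k$ be the almost complex structure that equals $J_X\oplus I_{f_k(b)}$ at $(b,z)$. It is integrable because $f_k$ is holomorphic.

The translations of $T$ are $J_k'$-holomorphic, so the $(1,0)$-parts of $\partial_{z_1},\partial_{z_2},\partial_{z_3}$ are holomorphic vector fields along the fibres. They are dependent exactly over $f_k^{-1}([0:1])$. Since $X$ has trivial canonical bundle, their exterior product gives a non-zero anticanonical section with zeros. By Remark \ref{volume}, $(X\times T,J_k')$ is not a complex nilmanifold.

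The pullback of the Hopf bundle by $f_k$ is topologically trivial, so $f_k$ has a smooth lift $\tilde f_k\colon X\to S^3$. We have $f_k\to[o]$ almost everywhere. Multiply $\tilde f_k$ by $e^{-i\psi_k}$, where the smooth real function $\psi_k$ approximates in measure the argument of the first component of $\tilde f_k$. In this way we arrange that $\tilde f_k\to o$ in measure.

For a positive integer $s$ consider the diffeomorphism
\[\Theta(b,z)=\bigl(b,\ s^{-1}\Phi_{\tilde f_k(b)}(sz)\bigr)\]
of $X\times T$. For fixed $k$ its differential is $\mathrm{id}\oplus d\Phi_{\tilde f_k(b)}(sz)+O(1/s)$. Hence, up to a uniform error $O(1/s)$, the Beltrami differential $\phi_k$ of $\Theta_*J'_k$ is that of $(\Phi_q)_*I_q$ at the point $sz$, with $q=\tilde f_k(b)$. The latter has norm less than $\kappa$ by Lemma \ref{family}, and it tends to zero uniformly as $q\to o$. Taking $s=s_k$ large enough completes the proof.
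\end{proof}

\end{document}
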